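\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cC{{\cal C}}
\def\G{\Gamma}
\def\pa{\partial}
\def\vp{\varphi}
\def\rd{{\rm d}}
\def\im{{\rm Im}\,}
\def\ran{{\rm ran}\,}
\begin{document}

\begin{center}\Large Duality as an Exact Legendre Transform\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that abelian duality acts on the full one-particle irreducible
effective action as a Legendre transform, off shell and to all orders in loops
and derivatives. This applies in particular to the light fields of $N=2$
Yang-Mills theory. We then determine when the transform is a global
variational principle in infinite volume. For a class of interacting quantum
lattice Hamiltonians, with no assumption of weak coupling or convexity, this is
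always so in exactly three cases: two space-time dimensions, a single scalar or
its dual, and a single photon in four dimensions. For every other system of
$p$-forms of a given degree we construct a counterexample.
\end{abstract}

Electric-magnetic duality entered non-abelian gauge theory with the conjecture
of Montonen and Olive \cite{MO}, and Seiberg and Witten \cite{SW} used it to
solve $N=2$ Yang-Mills (YM) theory at low energies. Ford and Sachs \cite{FS}
noticed that the electric and magnetic low energy actions are Legendre
transforms of one another. They wrote the transform as a minimum, identified
the dual action with a Schwinger functional, and suggested that the relation
might persist for the full effective action and in other theories. For
classical actions the Legendre form of duality is now well understood
\cite{GZ,KT}. In the quantum theory duality is instead a functional Fourier
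transform. On the $N=2$ Wilsonian action this reduces to a Legendre transform
through four derivatives \cite{Hen}, and dual effective actions are known to
agree on shell \cite{FT,RT}. Whether the off-shell effective action obeys a
Legendre relation was asked, for self-dual theories, by Roiban and Tseytlin,
who left the question open (\cite{RT}, footnote 6).

In this letter we prove three statements. Statement (A) is the Legendre
relation between the full one-particle irreducible (1PI) actions of any two
dual abelian theories. It is exact, but local in field space. Statements (B)
and (C) concern the harder question of whether the relation holds globally in
infinite volume, where phase transitions can occur. In (B) we construct the
exact energy density at fixed electric and magnetic flux and find the
directions in which it must be convex. In (C) we deduce for which field
contents duality is always a global Legendre transform. The field content of
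\cite{FS}, with one photon, is one of the few for which it is.

To derive (A), we cut off the volume and the momenta, so that there are
finitely many bosonic or Grassmann modes. Let $F$ be an abelian field strength
on which no Bianchi identity is imposed, $G$ its dual, and $G\cdot F$ the usual
pairing, which for differential forms is $\int G\wedge F$. Write $F=(f,b)$,
where $f$ ranges over the field strengths that come from a potential and $b$
over a complement. Thus $b$ describes a magnetic current. In the dual
coordinates $G=(j,g)$ we have $G\cdot F=j\cdot f+g\cdot b$, and the dual
Bianchi identity reads $j=0$.\footnote{We count the constant modes of $F$ in
$b$, so that fluxes and moduli are held fixed. Their partners then belong to
$g$, which adds one term to each loop momentum sum of the dual theory. The
proof is the same for any other assignment.} Let $S[F]$ be any action, local or
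not, extended in any way to $b\neq0$. The dual action is
\begin{equation}\label{four}
e^{iS_D[G]/\hbar}=\int dF\;e^{i(S[F]-G\cdot F)/\hbar},
\end{equation}
with the measures normalized so that Fourier inversion holds without a
constant. The two Schwinger functionals are
\begin{equation}\label{schw}
e^{iW(j,b)/\hbar}=\int df\,e^{i(S[f,b]-j\cdot f)/\hbar},\qquad
e^{iW_D(j,b)/\hbar}=\int dg\,e^{i(S_D[j,g]+g\cdot b)/\hbar}.
\end{equation}
The integrals either converge absolutely or are read as loop expansions about a
non-degenerate stationary point. Each theory has its own 1PI action, defined in
the standard way:
\begin{equation}\label{onepi}
\G[f,b]=W+j\cdot f,\quad f=-\frac{\pa W}{\pa j};\qquad\quad
\G_D[j,g]=W_D-g\cdot b,\quad g=\frac{\pa W_D}{\pa b}.
\end{equation}
The ordinary effective actions are $\G[f,0]$ and $\G_D[0,g]$.

\medskip\noindent
(A) {\it Near any point where $W$ is regular and the matrices $W_{jj}$ and
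$W_{bb}$ of second derivatives are invertible,}
\begin{equation}\label{leg}
\G_D[G]=\G[F]-G\cdot F,\qquad G=\frac{\pa\G}{\pa F}.
\end{equation}

To see this, insert (\ref{four}) in the second integral of (\ref{schw}). The
integration over $g$ fixes the second component of $F$ to be $b$, and hence
$W_D=W$. By the hypothesis, both $(f,b)$ and $(j,g)$ are local coordinates on
the space of pairs $(j,b)$. Now (\ref{onepi}) says that
$dW=-dj\cdot f+g\cdot db$. Therefore $d\G=j\cdot df+g\cdot db$ and
$\G_D=\G-j\cdot f-g\cdot b$, which is (\ref{leg}).

The identity $W_D=W$ is the familiar content of duality, see for example
\cite{FT,BD}. What we add is that $\G$ and $\G_D$ are its Legendre transforms
in complementary sets of variables. As a result the loop corrections in
(\ref{four}) exactly make up for the difference between the 1PI graphs of the
two theories. This cannot be seen from $\G[f,0]$ alone, since
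$b=-\pa\G_D/\pa g$ vanishes only on shell. We also obtain the exact form of the
identification made in \cite{FS}: $\G_D$ is the Schwinger functional
$W-g\cdot b$ of the original theory, {\it extremized over the magnetic
current}. Neutral matter fields are included by giving them the same sources on
both sides and transforming in those sources in both $\G$ and $\G_D$. The extra
terms cancel in $\G_D-\G$, so these fields are spectators in (\ref{leg}).

For $N=2$ YM with gauge group $SU(2)$ we take $F=\A$ and $G=\A_D$ to be
unconstrained chiral superfields, with
\begin{equation}
G\cdot F=\frac1{4\pi}\im\!\int d^4x\,d^4\theta\,\A_D\A,\qquad
S=\frac1{4\pi}\im\!\int d^4x\,d^4\theta\,\F(\A)+\cdots .
\end{equation}
Here $S$ is the Wilsonian action of the light multiplet, and the dots stand for
all its higher derivative terms. Then (\ref{four}) is the duality of
\cite{Hen}. Choose the box so that no non-zero momentum is light-like, and
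expand about a constant $a$ with $\tau=\F''(a)$, $\im\tau>0$. At lowest order
the Hessian of $S$ is proportional to $\im[\tau\int(\delta\A)^2]$, which is
non-degenerate because $\tau\neq0$. On the modes $f$ it is $\im\tau$ times the
free action, which is non-degenerate off the light cone. At this order
\[
W_{jj}=-S_{ff}^{-1},\qquad W_{bb}=S_{bb}-S_{bf}S_{ff}^{-1}S_{fb},
\]
so both matrices are invertible, and they remain invertible as formal series.
Hence (\ref{leg}) holds to all orders in derivatives and in loops of the light
fields. Its lowest order, $\F_D=\F-\A_D\A$, is the relation found in \cite{FS}.
The same argument applies at any rank, with $\tau$ a matrix.

The hypothesis of (A) can also be checked beyond perturbation theory. Take a
Euclidean lattice action $S=i\sum\sigma(F)$, summed over cells. Let $\sigma$ be
even, real with $\sigma''\ge c_1>0$ on the real axis, and holomorphic with
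$|\sigma''|\le c_2$ in a strip around it. Choose $b$ orthogonal to $f$ and put
$Z=e^{iW/\hbar}$. Marginals of log-concave functions are log-concave
\cite{Pre}. For real $y$ and $b$ the even function
$Z(iy,b)e^{-|y|^2/2c_1\hbar}$ is therefore log-concave, and so is largest at
the origin. Since ${\rm Re}\,\sigma(s+it)\ge\sigma(s)-c_2t^2/2$ in the strip,
\[
|Z(j,b)|\le Z(0,0)\exp\frac{|\im j|^2/c_1+c_2|\im b|^2}{2\hbar}.
\]
By the Schwarz lemma, $W-W(0,0)$ is holomorphic and uniformly bounded on an
$\ell^2$ ball whose radius does not depend on the volume. At the origin
$-iW_{bb}\ge c_1$, again by \cite{Pre}, while
$-iW_{jj}={\rm Cov}(f)/\hbar\ge1/c_2$ by the Cram\'er-Rao inequality. Cauchy's
estimates and the inverse function theorem now give (\ref{leg}) on a ball of
volume independent radius, however large $c_2/c_1$ may be.

We turn to the global question. The stationary point in (\ref{leg}) cannot be a
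minimum, as it was taken to be in \cite{FS}, because $\im[\F(a)-a_Da]$ is
harmonic in $a$. Like the Maxwell Lagrangian $\frac12(E^2-B^2)$ it has a
saddle, so the most one can ask for is a minimax formula. The usual convexity
of effective actions does not supply one. That argument applies to dynamical
variables, whereas a flux which is dynamical in one description is a fixed
parameter in the other. In classical nonlinear electrodynamics convexity is
imposed as a condition, see for example \cite{RuT}. Here we have to derive it.

Consider $r$ gauge fields of form degree $p$ in $n$ space dimensions,
$0\le p\le n-1$, on a periodic cubic lattice with $V=L^n$ sites. Let
$\rd=\sum_ie_i\wedge\nabla_i$, with $\nabla_i$ the forward difference. The
magnetic field $B$ is $\rd A$ plus a constant, and the momentum $D$ conjugate
to $A$ satisfies Gauss' law $\rd^TD=0$. In terms of $\Phi=(D,B)$,
\begin{equation}\label{ccr}
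[\Phi,\Phi^T]=i\hbar\,\Omega,\qquad
\Omega=\begin{pmatrix}0&-\rd^T\\ \rd&0\end{pmatrix},\qquad
\Phi\in z+\ran\Omega .
\end{equation}
The constants $z=(\bar D,\bar B)$ are the flux densities. They are orthogonal
to $\ran\Omega$ and label the irreducible representations. We allow any
translation invariant Hermitian Hamiltonian of the form
\begin{equation}\label{ham}
\cH=\tfrac12\,\Phi\cdot Q\Phi+\sum_x\int d\mu(\xi)\,M_x(\xi)\,
e^{i\xi\cdot\Phi_x}.
\end{equation}
Here $Q\ge c>0$ is real, symmetric and of finite range $R$, and $\Phi_x$
collects the fields within distance $R$ of $x$. The positive measure $\mu$
satisfies $\int(1+|\xi|)\,d\mu<\infty$. The $M_x(\xi)$ are even operators of
norm at most one, acting on neutral spins or fermions within distance $R$ of
$x$, with finitely many states per site. Neutral scalars and their momenta may
be appended to $\Phi$; they add a constant invertible block to $\Omega$ and
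carry no flux. The interaction need not be small or convex. Any smooth local
energy density agrees, on as large a ball of field strengths as we like, with
one of the form (\ref{ham}).

Let $J$ be a real source for the gauge fields, of period $q$ in each direction,
and take $L$ to be a multiple of $q$. Denote by $Ve_L(z,J)$ the ground state
energy of $\cH-J\cdot\Phi$ in the sector $z$. With $\iota_m$ the interior
product, define the cone of constant fields
\begin{equation}\label{cone}
\cC=\{(D,B):\ \iota_mD=0\ \hbox{ and }\ m\wedge B=0\ \hbox{ for some }
m\in{\mathbb R}^n,\ m\ne0\},
\end{equation}
where the same $m$ must serve for all $r$ species.

\medskip\noindent
(B) {\it The limit $e(z,J)=\lim_{L\to\infty}e_L(z,J)$ exists, locally uniformly
in $z$. It is convex in $z$ along every line whose direction lies in $\cC$.}
\medskip

The cone $\cC$ consists of the jumps that the constraints allow across a plane
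with normal $m$. It is the wave cone of the calculus of variations
\cite{Tar,FM}, studied for differential forms in \cite{BDS,Sil}. The layered
fields and the Fourier argument used below come from that subject. The closest
earlier result known to us is that of Koteck\'y and Luckhaus \cite{KL}, who
proved that the free energy of a classical gradient model exists and is
quasiconvex, but need not be convex. They join different regions by clamping
the field near the boundary. In the quantum problem the joined state must
respect both constraints together with the commutator (\ref{ccr}). We deal with
this by replacing the soft modes with c-numbers, in the spirit of \cite{LSY},
and expressing the rest almost locally through unconstrained oscillators.

Introduce one oscillator $a$ for each component of each $\Phi(x)$, with total
number operator $N$. For a complex matrix $T$ write $T[a]=Ta+\bar Ta^\dagger$.
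We may substitute into (\ref{ham}) any $\Phi=\vp+T[a]$, with $\vp$ a real
classical field, whether or not it obeys (\ref{ccr}). In a normalized state
$\psi$ with $\langle N\rangle<\infty$ put
\[
\cE(\Phi)=V^{-1}\langle\cH(\Phi)-J\cdot\Phi\rangle,\qquad
\|\Phi\|^2=V^{-1}\langle\Phi\cdot\Phi\rangle .
\]
Below, constants $C$ depend on $\cH$, on $J$ and on upper bounds for $|z|$ and
$\hbar$, but not on the size of the lattice. We have
\begin{equation}\label{basic}
\cE(\Phi)\ge\tfrac c4\|\Phi\|^2-C,\qquad
\|T[a]\|^2\le C\|T\|_{\rm op}^2\,(1+\langle N\rangle/V),
\end{equation}
and, for two such fields in the same state,
\begin{equation}\label{lip}
|\cE(\Phi)-\cE(\Phi')|\le C\,(1+\|\Phi\|+\|\Phi'\|)\,\|\Phi-\Phi'\| .
\end{equation}
For the linear and quadratic terms (\ref{lip}) is the Cauchy-Schwarz
inequality. For the interaction let $X=\xi\cdot(\Phi-\Phi')_x$. All commutators
are numbers, so $e^{i\xi\cdot\Phi_x}=e^{iX/2}e^{i\xi\cdot\Phi'_x}e^{iX/2}$.
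Since $M_x$ commutes with the oscillators, the two expectation values differ by
at most
\[
\|(e^{iX/2}-1)\psi\|+\|(e^{-iX/2}-1)\psi\|\le\|X\psi\| .
\]
Summing over $x$ with Cauchy-Schwarz and integrating over $\xi$ gives
(\ref{lip}).

The non-zero eigenvalues of $i\Omega$ come in pairs $\pm\omega$, with
orthonormal eigenvectors $u,\bar u$. Let $K$ be the square root of the positive
part of $i\hbar\Omega$. Then
\begin{equation}\label{modes}
K[a]=\sum_{\omega>0}\sqrt{\hbar\omega}\,(u\,a_u+\bar u\,a_u^\dagger),\qquad
\|K[a]\|^2=\frac\hbar V\sum_{\omega>0}\omega\,\langle2a_u^\dagger a_u+1\rangle,
\end{equation}
where $a_u=u^\dagger a$. Thus $z+K[a]$ represents (\ref{ccr}), and the
oscillators with $\omega\le0$ decouple. A unitary displacement of the $a_u$
adds to it any real element of $\ran\Omega$, so that
\begin{equation}\label{var}
e_L(z,J)=\inf_\psi\,\cE(\vp+K[a])\qquad\hbox{for each }\vp\in z+\ran\Omega .
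\end{equation}
The Fock vacuum gives $e_L\le C$. By (\ref{basic}) and (\ref{lip}), $e_L$ is
then locally Lipschitz in $z$, uniformly in $L$. We now suppress $J$ and prove
(B) in three steps.

First we remove the soft modes. Fix $0<\kappa<1$ and a torus of side $\ell$, a
multiple of $q$. We claim that there are a field $\vp\in z+\ran\Omega$ and a
state with
\begin{equation}\label{soft}
\cE(\vp+K[a])\le e_\ell(z)+C\sqrt\kappa,\qquad\|\vp\|\le C,\qquad
\langle N\rangle/\ell^n\le C/\kappa .
\end{equation}
Start from $\vp=z$ and a state $\psi_0$ within $\kappa$ of the infimum
(\ref{var}), with definite fermion parity and with the decoupled oscillators
empty. Call a mode soft if $0<\omega<\kappa$, and displace each soft mode by an
independent complex Gaussian variable of unit variance. This adds to $\Phi$ a
random classical field $\chi$, and by (\ref{modes}) the mean of $\|\chi\|^2$ is
at most $C\hbar\kappa$. By (\ref{lip}) the mean energy rises by at most
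$C\sqrt\kappa$. The averaged state equals
\begin{equation}\label{mix}
\int\prod_{\rm soft}\frac{d^2\zeta}\pi\;|\zeta\rangle\langle\zeta|\otimes
\langle\zeta|\psi_0\rangle\langle\psi_0|\zeta\rangle ,
\end{equation}
where $|\zeta\rangle$ is a coherent state of the soft modes. Indeed, in both
states the expectation of $e^{\eta\cdot a^\dagger-\bar\eta\cdot a}$ on the soft
modes, times any bounded operator on the rest, is $e^{-|\eta|^2}$ times its
value in $\psi_0$. Some product state in the mixture (\ref{mix}) has energy no
greater than the mean. Take that state and absorb its coherent amplitude into
$\vp$. This gives the first bound in (\ref{soft}). The soft modes are now
empty, so $\langle K[a]\rangle$ is orthogonal to $\vp$, and (\ref{basic})
yields $\|\vp\|^2+\|K[a]\|^2\le C$. Only modes with $\omega\ge\kappa$ are
occupied, so (\ref{modes}) gives the last bound. In this bound, and in the rest
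of the proof of (B), $\hbar$ is fixed and constants may depend on it.

Second, we localize. The matrix $K$ is a convolution, whose symbol is
continuous on the Brillouin zone and is the same for every torus. Approximating
the symbol by a trigonometric polynomial, we get a convolution $K'$ of finite
range $R'$ with $\|K-K'\|_{\rm op}\le\kappa$ on every torus. By (\ref{basic}),
\begin{equation}\label{loc}
\|K[a]-K'[a]\|\le C\sqrt\kappa\qquad\hbox{whenever }\
\langle N\rangle/V\le C/\kappa .
\end{equation}
Hence (\ref{soft}) also holds with $K'$ in place of $K$, and
$\|\vp+K'[a]\|\le C$. With $K'$, both $V\cE$ and $V\|\Phi\|^2$ are sums of
local terms. The term at $x$ involves only sites within distance $\rho=R+R'$,
and its modulus is at most
\begin{equation}\label{term}
C_\kappa\sum_{|y-x|\le\rho}\nu(y),\qquad
\nu(y)=1+|\vp(y)|^2+\langle a^\dagger(y)\cdot a(y)\rangle ,
\end{equation}
where constants $C_\kappa$ may also depend on $\kappa$. Regard the torus as a
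cube, and call the sites within $2\rho$ of its exterior the boundary layer. By
(\ref{soft}) the sum of $\nu$ over the cube is at most $C_\kappa\ell^n$.
Averaging over translations by multiples of $q$, we find a translate of $\vp$
and of the state for which
\begin{equation}\label{layer}
\sum_{y\,\in\,\rm layer}\nu(y)\le C_\kappa\ell^{n-1}.
\end{equation}

Third, we join cubes together. Let $z=tz_1+(1-t)z_2$ with $0<t<1$, and suppose
that
\begin{equation}\label{jump}
z_1-z_2=(\iota_m\beta,\;m\wedge\alpha),\qquad m\in{\mathbb Z}^n,\ m\ne0,
\end{equation}
for some constant forms $\alpha,\beta$. On a torus of side $L\gg\ell$ let
$\Sigma_1$ be the set where the fractional part of $m\cdot x/L$ is less than
$t$, and let $\Sigma_2$ be its complement. Lay down a grid of cubes of side
$\ell$. In each cube contained in $\Sigma_i$ put a copy of the field $\vp_i$
and of the state just constructed for $z_i$. On the $O(L^{n-1})$ sites left
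over put zero field, empty oscillators and a fixed matter state of definite
parity. Call the resulting field $\tilde\vp$, and use the product state. It
satisfies $\langle N\rangle/V\le C/\kappa$. A local term which involves only
sites of one filled cube has the same value as on the small torus. All other
terms involve only boundary layers and leftover sites. By (\ref{term}) and
(\ref{layer}),
\begin{equation}\label{glue}
\begin{aligned}
\cE(\tilde\vp+K'[a])&\le te_\ell(z_1)+(1-t)e_\ell(z_2)+C\sqrt\kappa
+C_\kappa/\ell+O(L^{-1}),\\
\|\tilde\vp+K'[a]\|^2&\le C+C_\kappa/\ell+O(L^{-1}),
\end{aligned}
\end{equation}
where $O(\cdot)$ refers to $L\to\infty$ with everything else fixed.

It remains to restore the constraints. Write $\vp_i=z_i+\Omega Y_i$ with $Y_i$
of period $\ell$. Let $\Theta$ be a continuous function of period one, with
slope $1-t$ on $(0,t)$ and slope $-t$ on $(t,1)$. Define
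\[
Y(x)=Y_i(x)+L\,\Theta(m\cdot x/L)\,(\alpha,\beta)\qquad\hbox{for }x\in\Sigma_i .
\]
The operator $\Omega$ maps the linear function $(m\cdot x)(\alpha,\beta)$ to
the constant (\ref{jump}). Hence $z+\Omega Y=\tilde\vp$, except at $O(L^{n-1})$
sites near the interfaces and the edges of the grid. There both sides are
bounded independently of $L$, because $\Theta$ is Lipschitz. So
$\|z+\Omega Y-\tilde\vp\|=O(L^{-1/2})$. For $\ell\ge C_\kappa$, equations
(\ref{lip}), (\ref{loc}) and (\ref{glue}) let us replace $\tilde\vp+K'[a]$ by
$z+\Omega Y+K[a]$ at a cost $C\sqrt\kappa+O(L^{-1/2})$. The latter field is
admissible in (\ref{var}), and therefore
\begin{equation}\label{main}
\limsup_{L\to\infty}e_L(z)\le te_\ell(z_1)+(1-t)e_\ell(z_2)+C\sqrt\kappa
+C_\kappa/\ell .
\end{equation}
Put $z_1=z_2$, take the lower limit in $\ell$, and then let $\kappa\to0$. This
shows that $e(z)$ exists, and the Lipschitz bound makes the convergence locally
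uniform. The same limits in (\ref{main}) now give convexity in the directions
(\ref{jump}). Every $(D,B)\in\cC$ has this form with a real $m$, on taking
$\alpha=\iota_mB/|m|^2$ and $\beta=m\wedge D/|m|^2$. Approximating $m$ by
rational vectors, clearing denominators and using the continuity of $e$
completes the proof of (B).

We can now compare the two descriptions, beginning with constant fields. Let
$U(D,B)=e(z,0)$ at $z=(D,B)$. This function is continuous and grows
quadratically. In the electric description the magnetic flux is fixed, while
the electric flux is the momentum of the constant mode of $A$, whose velocity
is $E$. In the dual description the two fluxes change places. The exact
effective Lagrangians are therefore
\begin{equation}\label{lag}
\cL(E,B)=\max_D\,[E\cdot D-U(D,B)],\qquad
\cL_D(H,D)=\max_B\,[H\cdot B-U(D,B)].
\end{equation}
The pairing $G\cdot F$ becomes $E\cdot D-H\cdot B$. The two global versions of
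the right hand side of (\ref{leg}) are
\begin{equation}\label{mm}
\cL^-=\sup_B\,\inf_E\,[\cL-E\cdot D+H\cdot B],\qquad
\cL^+=\inf_E\,\sup_B\,[\cL-E\cdot D+H\cdot B].
\end{equation}

\medskip\noindent
(C) {\it The equalities $\cL_D=\cL^-=\cL^+$ hold for all fields and all
Hamiltonians {\rm(\ref{ham})} if and only if}
\begin{equation}\label{cases}
n=1,\qquad\hbox{\it or}\quad r=1,\ p\in\{0,n-1\},\qquad\hbox{\it or}\quad
r=1,\ n=3,\ p=1 .
\end{equation}
{\it For $r$ photons in $3+1$ dimensions, the single equality $\cL_D=\cL^-$
holds for all fields and all Hamiltonians if and only if $r\le2$.}
\medskip

To prove this, fix $H$ and put $P(D)=\min_B[U-H\cdot B]=-\cL_D(H,D)$. Let
$\hat P$ be the convex hull of $P$, and let $\hat U$ be the convex hull of $U$
in $D$ at fixed $B$. A repeated Legendre transform produces the convex hull, so
(\ref{lag}) and (\ref{mm}) give
\begin{equation}\label{hull}
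\cL_D=-P\ \le\ \cL^-=\sup_B\,[H\cdot B-\hat U]\ \le\ \cL^+=-\hat P .
\end{equation}
If $\cC$ contains every vector $(D,0)$, then $\hat U=U$ by (B), and
$\cL_D=\cL^-$. If $\cC$ is the whole space, then $U$ is convex. So is $P$, and
all three functions agree.

We next check that $\cC$ is the whole space precisely in the cases
(\ref{cases}). For $n=1$ the conditions in (\ref{cone}) are empty. For $n\ge2$
and $p=0$ they require the $r$ one-forms $B$ to be parallel to $m$, which can
always be arranged if and only if $r=1$. For $p=n-1$ the same is true of the
Hodge duals of the $D$. For $n=3$ and $p=1$ they require $m$ to be orthogonal
to $2r$ vectors in ${\mathbb R}^3$. This is always possible if and only if
$r=1$, or, when $B=0$, if and only if $r\le2$. In the remaining cases $n\ge4$
and $1\le p\le n-2$, and one species already fails. For $p=1$, no $m\neq0$
satisfies $m\wedge B=0$ when $B=e_1\wedge e_2+e_3\wedge e_4$. For $p\ge2$ take
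\[
B=e_1\wedge\dots\wedge e_{p+1},\qquad
D=(e_1\wedge e_2+e_3\wedge e_4)\wedge e_5\wedge\dots\wedge e_{p+2}.
\]
Then $m\wedge B=0$ puts $m$ in the span of $e_1,\dots,e_{p+1}$, and on that
span $\iota_mD=0$ forces $m=0$.

For the converse, suppose that the closed cone $\cC$ is not the whole space.
Choose a unit vector $v=(D_0,B_0)\notin\cC$ with $D_0\ne0$, and consider
\begin{equation}\label{counter}
\cH=\sum_x\Big[\tfrac12|\Phi(x)|^2-\lambda\big(1-\cos v\cdot\Phi(x)\big)\Big].
\end{equation}
Let $w=(w_D,w_B)$ be a Fourier mode of a field which obeys the constraints and
has $\bar D=0$. At zero momentum $w_D=0$. At momentum $k\ne0$ we have
$\hat k\wedge w_B=0$ and $\iota_{\hat k^*}w_D=0$, where
$\hat k_s=e^{ik_s}-1$. The complex vectors which have $w_D=0$, or which obey
these two equations for some complex $\hat k\neq0$, form a closed set invariant
under complex scaling. It does not contain the real vector $v$, since otherwise
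the real or imaginary part of $\hat k$ would put $v$ in $\cC$. By compactness
there is a $\lambda>1$ with $\lambda|v\cdot w|^2\le|w|^2$ on this set, and we
use this $\lambda$ in (\ref{counter}). By Parseval's identity the form
$\sum_x[\,|\Phi|^2-\lambda(v\cdot\Phi)^2]$ is non-negative on constrained
fields with $\bar D=0$. It is thus a sum of squares of real linear forms, and
is non-negative as an operator too. As $1-\cos s\le s^2/2$, we get
$U(0,B)\ge0$ for all $B$, that is $\cL_D(0,0)\le0$. On the other hand the Fock
vacuum has $\|K[a]\|^2\le C\hbar$, so (\ref{lip}) and (\ref{var}) give
\[
U(\pm sv)\le\tfrac12s^2-\lambda(1-\cos s)+C\sqrt\hbar ,
\]
with $C$ uniform for $\hbar\le1$. Taking first $s$ and then $\hbar$ small makes
the right hand side a negative number $-\delta$.\footnote{Rescaling $\Phi$
turns this into an example with any prescribed $\hbar$.} At $H=0$ we then have
$P(\pm sD_0)\le-\delta$, and (\ref{hull}) gives
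$\cL^+(0,0)\ge\delta>\cL_D(0,0)$. For $r\ge3$ photons we may take $B_0=0$, with
three of the electric fields linearly independent. Then
$\hat U(0,0)\le-\delta$, so even $\cL^-(0,0)\ge\delta$. This proves (C). There
is no conflict with (A), which concerns stationary points. In the ground state
the electric description replaces $U$ by its hull in $D$ and the dual one by
its hull in $B$, and these two operations can discard different information.

In the cases (\ref{cases}) the minimax formula extends to static fields of any
period $q$, and so includes all orders in space derivatives. Let a dot now
denote the average over a period, and write $J=(E,H)$. The electric effective
Lagrangian is obtained, as in \cite{Sym}, by fixing the expectation of the
magnetic field with a source:
\begin{equation}\label{per}
\cL[E,B]=-\sup_H\Big[\min_{\bar D}e(z,J)+H\cdot B\Big].
\end{equation}
Here $B$ is closed and has mean $\bar B$. The functional $\cL_D[H,D]$ is
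defined by exchanging $(E,D)$ with $(H,B)$. For a periodic $\vp=(D,B)$ which
obeys the constraints and has mean $z$, put
$U[\vp]=\sup_J[e(z,J)+J\cdot\vp]$. By (B) this is a supremum of convex
functions of $\vp$. The Fock vacuum in (\ref{var}) shows that it is finite, and
the choice $J=c\vp$ shows that $U\ge\frac c2\vp\cdot\vp-C$. The function
$e(z,J)+J\cdot z$ is concave in $J$ and depends only on the projection of $J$
on $\ran\Omega$. Hence $e(z,J)$ is the minimum of $U[\vp]-J\cdot\vp$ over
fields of mean $z$. Insert this in (\ref{per}). Since $\min_D[U-E\cdot D]$ is
convex in $B$, we recover (\ref{lag}) for $\cL$, and likewise for $\cL_D$. Then
(\ref{hull}) gives $\cL_D=\cL^-=\cL^+$ as before.

Ford and Sachs suggested passing to a convex hull where their potential loses
positivity. In the cases (\ref{cases}) quantization does this by itself, in the
variables $(D,B)$. Let $\cH=\sum_xh(\Phi(x))$ be of the form (\ref{ham}),
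without matter. Apply the argument leading to (\ref{mix}) to all the modes,
for which the mean of $\|\chi\|^2$ is at most $C\hbar$. With (\ref{lip}) it
gives a classical field $\vp$ of mean $z$ such that
$e_L(z)\ge V^{-1}\sum_xh(\vp(x))-C\sqrt\hbar$, uniformly for $\hbar\le1$. The
average is at least the convex hull of $h$ at $z$. Conversely
$U\le h+C\sqrt\hbar$ on bounded sets, and $U$ is convex. So $U$ tends to the
convex hull of $h$ as $\hbar\to0$. This hull can differ from $h$ in familiar
theories. The Born-Infeld energy $h=(1+D^2+B^2+|D\times B|^2)^{1/2}$ is not
convex \cite{Bre}: for $D=(s+t)e_1$ and $B=(s-t)e_2$ one has
\[
h^2=(1+s^2)^2+2(1-s^2)t^2+t^4,
\]
which has a strict local maximum at $t=0$ when $s>1$. By (B), near these fields
it is not the exact energy density of any Hamiltonian (\ref{ham}).

The absence of a Legendre relation between the Sine-Gordon and Thirring models,
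noted in \cite{FS}, is consistent with (A). Coleman's equivalence \cite{Col}
identifies the fermion current with the field strength $F=d\phi$ itself, up to
a Hodge star and a constant. It does not pass to the conjugate variable
$G=\pa\G/\pa F$, so the two Schwinger functionals are transformed in the same
variable.

In summary, the full 1PI actions of dual abelian theories are Legendre
transforms of each other, once they are extended off the Bianchi identity. In
infinite volume the transform is a global minimax for every Hamiltonian
(\ref{ham}) exactly in the cases (\ref{cases}). For $N=2$ YM our result
concerns the light multiplet, with a cutoff and order by order in its loop and
derivative expansions. We have not treated the non-abelian dual action proposed
in \cite{FS}. Statements (B) and (C) are non-perturbative, but refer to lattice
theories at zero temperature without dynamical charges. The models
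(\ref{counter}) are neither Lorentz invariant nor supersymmetric, and it
remains open whether either symmetry restores the global formula at higher
rank.

\begin{thebibliography}{99}
\bibitem{MO} C. Montonen and D. Olive, Phys. Lett. B72 (1977) 117.
\bibitem{SW} N. Seiberg and E. Witten, Nucl. Phys. B426 (1994) 19.
\bibitem{FS} C. Ford and I. Sachs, {\it Duality and the Legendre Transform},
hep-th/9508140.
\bibitem{GZ} M. K. Gaillard and B. Zumino, {\it Nonlinear Electromagnetic
Self-Duality and Legendre Transformations}, hep-th/9712103.
\bibitem{KT} S. M. Kuzenko and S. Theisen, {\it Supersymmetric Duality
Rotations}, hep-th/0001068.
\bibitem{Hen} M. Henningson, {\it Extended superspace, higher derivatives and
$SL(2,Z)$ duality}, hep-th/9507135.
\bibitem{FT} E. S. Fradkin and A. A. Tseytlin, Ann. Phys. 162 (1985) 31.
\bibitem{RT} R. Roiban and A. A. Tseytlin, {\it On duality symmetry in
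perturbative quantum theory}, arXiv:1205.0176.
\bibitem{BD} C. P. Burgess and B. P. Dolan, {\it Particle-Vortex Duality and
the Modular Group}, hep-th/0010246.
\bibitem{Pre} A. Pr\'ekopa, Acta Sci. Math. (Szeged) 34 (1973) 335.
\bibitem{RuT} J. G. Russo and P. K. Townsend, {\it Causal Self-Dual
Electrodynamics}, arXiv:2401.06707.
\bibitem{Tar} L. Tartar, {\it Compensated compactness and applications to
partial differential equations}, in Nonlinear Analysis and Mechanics:
Heriot-Watt Symposium IV (Pitman, 1979).
\bibitem{FM} I. Fonseca and S. M\"uller, SIAM J. Math. Anal. 30 (1999) 1355.
\bibitem{BDS} S. Bandyopadhyay, B. Dacorogna and S. Sil, J. Eur. Math. Soc. 17
(2015) 1009.
\bibitem{Sil} M. \v Silhav\'y, {\it The Polyconvexity for Functions of Several
Closed Differential Forms, with Applications to
Electro-Magneto-Elastostatics}, Institute of Mathematics, Prague, preprint
36-2016.
\bibitem{KL} R. Koteck\'y and S. Luckhaus, {\it Nonlinear elastic free energies
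and gradient Young-Gibbs measures}, arXiv:1206.6009.
\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. Lett. 94
(2005) 080401.
\bibitem{Sym} K. Symanzik, Commun. Math. Phys. 16 (1970) 48.
\bibitem{Bre} Y. Brenier, Arch. Ration. Mech. Anal. 172 (2004) 65.
\bibitem{Col} S. Coleman, Phys. Rev. D11 (1975) 2088.
\end{thebibliography}

\end{document}
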